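\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\pd}{proj.dim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\va}{\vec{a}}
\newcommand{\vg}{\vec{g}}
\newcommand{\vh}{\vec{h}}
\newcommand{\vs}{\vec{s}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
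\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\title[Toric NCCRs in rank one via truncations]{Toric non-commutative crepant resolutions for divisor class group of rank one via truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tomonaga's theorem that upper sets classify
the toric non-commutative crepant resolutions of a Gorenstein toric
singularity with class group of rank one. The base field is arbitrary,
the class group may have torsion, and the associated polytope may be a
pyramid. The main point is that truncating the polynomial ring on the
variables of positive weight to an upper set of degrees gives a
monomial ideal whose minimal free resolution is generated in the
window of that set. This bounds the global dimension directly, with no
mutations and no induction. The Cohen--Macaulay condition is read off
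from one Mayer--Vietoris sequence.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A non-commutative crepant resolution (NCCR) of a Gorenstein normal
domain $R$, in the sense of Van den Bergh \cite{VdB04}, is the
endomorphism algebra of a nonzero reflexive module $M$, provided that
this algebra is maximal Cohen--Macaulay and has finite global
dimension. When $R$ is toric and $M$ splits into divisorial modules,
the NCCR is called \emph{toric}. Such an $M$ is \emph{basic} if no
divisor class is repeated, and it is then described by a finite subset
of $G=\Cl(R)$. Tomonaga \cite{Tom} determined the subsets that occur
when $G$ has rank one. The purpose of this note is to simplify the
proof.

Suppose that $\rk G=1$ and $\dim R=d+1$. Then $R$ is the degree-zero
part of a $G$-graded polynomial ring
\[
S=k[x_0,\ldots,x_l,\ x'_0,\ldots,x'_{l'},\ y_1,\ldots,y_{d-l-l'}],
\]
where the weights $\vx_i$, $\vx'_j$ and $\vy_r$ are positive, negative
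and zero, respectively, in $G/G_{\rm tors}\cong\ZZ$. Let $H$ be the
quotient of $G$ by the subgroup generated by the $\vy_r$, with
projection $q$. We give $H$ the partial order whose positive cone is
the monoid generated by all $q(\vx_i)$ and $-q(\vx'_j)$, and we put
$s=\sum_iq(\vx_i)$. For an upper set $I\subseteq H$, put
$J(I)=I\setminus(I+s)$. For a finite set $T\subseteq G$, put
$M_T=\bigoplus_{\vg\in T}S_{\vg}$.

\begin{Thm}[{Theorem \ref{main}; \cite[Theorem 4.3]{Tom}}]
For each upper set $I\neq\varnothing,H$ of $H$, the module
$M_{q^{-1}(J(I))}$ is basic and gives a toric NCCR of $R$. Every basic
reflexive module giving a toric NCCR of $R$ is isomorphic to
$M_{q^{-1}(J(I))}$ for exactly one such $I$.
\end{Thm}

For $G=\ZZ$ and $k$ algebraically closed of characteristic zero, the
NCCR attached to an interval is due to Van den Bergh
\cite[Theorem~8.9]{VdB04}. In the same setting, \v{S}penko and Van den
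Bergh, with a combinatorial lemma of Bell, described all toric NCCRs
by mutating them to this one \cite[\S~7 and Appendix~A]{SVdBB}. Malter
and Sheshmani gave a geometric proof that a toric NCCR exists in rank
one \cite[Theorem~4.5]{MS}, and tilting bundles on stacks produce
particular families \cite{HN,Nak}. The only proof of the full
classification known to us is the one in \cite{Tom}.

That proof has two main steps. The first finds the Cohen--Macaulay
divisorial modules from a \v{C}ech complex indexed by the faces of the
cone. It requires the homotopy types of certain subcomplexes of a
polytope, which are computed in seven cases \cite[\S~4.1]{Tom}. The
second transports finiteness of projective dimension from one upper set
to the next along Koszul complexes. It relies on the connectedness of
the upper sets under mutation \cite[\S~1]{Tom}, and a uniform bound
then comes from the theory of symmetric orders \cite[\S~4.2]{Tom}.

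We replace the second step by a single construction
(Proposition~\ref{trunc}). Take a shift of $k[x_0,\ldots,x_l]$ whose
generator lies outside $I+s$, and keep only the degrees lying over
$I$. The Koszul complex of this truncation vanishes in degrees outside
$I$, and it is unaffected by the truncation in degrees over $I+s$. So
the minimal free resolution is generated over $J(I)$. Together with its
counterpart for the $x'_j$, it gives all the projective resolutions
that are needed, of length at most $\max\{l,l'\}$. Only the given upper
set appears in the argument.

For the first step, we use that the fibre of $\Spec S\to\Spec R$ over
the torus-fixed point is, as a set, a union of two coordinate
subspaces. A Mayer--Vietoris sequence then gives the criterion
(Theorem~\ref{CM}), without any analysis of the faces of the polytope.

Several ingredients are not new. Lemma~\ref{window} is the small part
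of the combinatorics of \cite[\S~1]{Tom} that we need. Computing depth
by local cohomology of $S$ along the null cone is Van den Bergh's
method \cite{VdB93} (see also \cite[\S~4]{SVdBB}), and we use its
simplest case. For $G=\ZZ$ the resulting criterion goes back to Stanley
\cite{Sta}. Lemma~\ref{reduction} is a standard reduction
\cite[\S~11]{SVdB}, and Lemma~\ref{maximal} is a special case of
\cite[Proposition~4.5]{IW}. We include proofs of all of these. The
principle that the syzygies of a truncation lie in a narrow band of
degrees comes from Eisenbud and Goto \cite{EG}, and Brown and Erman
proved a version for weighted $\ZZ$-gradings
\cite[Corollary~1.8]{BE}. What we add is its form for upper sets and
its use in the classification. The separate results of \cite{Tom} on
Iyama--Wemyss mutations and quiver presentations are neither used nor
reproved here.

\subsection*{Conventions}
The field $k$ is arbitrary. Degree shifts are given by
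$N(-\va)_{\vg}=N_{\vg-\va}$. Modules over non-commutative rings are
left modules unless stated otherwise. These rings are noetherian on
both sides, so their left and right global dimensions agree and can be
computed on finitely generated modules.

\subsection*{AI Declaration}
This note was written by the AI model Claude.

\section{Upper sets and windows}

Let $G$ be an abelian group with a submonoid $G_{\geq0}$, and write
$\vg\leq\vh$ if $\vh-\vg\in G_{\geq0}$. This relation is a preorder and
need not be antisymmetric. Fix $\vs\in G_{\geq0}$ with the following
property.
\begin{enumerate}
\item[(A)] Each $\vg\in G$ satisfies $-m\vs\leq\vg\leq m\vs$ for some
integer $m\geq0$.
\end{enumerate}

\begin{Def}
An \emph{upper set} is a subset $I\subseteq G$ with
$I+G_{\geq0}\subseteq I$. It is \emph{non-trivial} if it is neither
empty nor all of $G$. In that case $J(I):=I\setminus(I+\vs)$ is called
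a \emph{window}.
\end{Def}

\begin{Lem}\label{window}
\begin{enumerate}
\item A window $J(I)$ meets each coset of $\ZZ\vs$ exactly once, and
$I=J(I)+\ZZ_{\geq0}\vs$.
\item A nonempty set $T\subseteq G$ lies in a window if and only if
$\vg\ngeq\vh+\vs$ for all $\vg,\vh\in T$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Fix $\vg\in G$. By (A), the set $\{m\in\ZZ\mid\vg+m\vs\in I\}$ is
neither empty nor all of $\ZZ$. It is closed under adding $1$, so it
equals $\ZZ_{\geq m_0}$ for some $m_0$. Both assertions follow.

(2) If $\vh\in J(I)$ and $\vg\geq\vh+\vs$, then $\vg\in I+\vs$, so
$\vg\notin J(I)$. Conversely, put $I=T+G_{\geq0}$. The condition says
that $T$ is disjoint from $I+\vs$. Hence $I\neq G$ and
$T\subseteq J(I)$.
\end{proof}

\section{Preliminaries on toric rings}

Let $L$ be a lattice of rank $d+1$, and let $\sigma$ be a
full-dimensional strongly convex rational polyhedral cone in
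$\Hom(L,\mathbb{R})$, with primitive ray generators $v_1,\ldots,v_n$.
The associated toric singularity is $R=k[\sigma^\vee\cap L]$. Let $G$
be the cokernel of the embedding
\[
L\to\ZZ^n,\qquad u\mapsto(\langle u,v_i\rangle)_i,
\]
and grade $S=k[z_1,\ldots,z_n]$ by giving $z_i$ the class $\vz_i\in G$
of the $i$-th basis vector. The embedding identifies $R$ with $S_0$.
Put $\fn=(z_1,\ldots,z_n)\subseteq S$ and $\fm=\fn\cap R$.

\subsection{Divisor classes}

The ring $R$ is a normal Cohen--Macaulay domain of dimension $d+1$,
and the monomials in the interior of $\sigma^\vee$ span its canonical
module \cite[6.1.4, 6.3.5]{BH}. The next facts are also standard (see
\cite[Chapter~4]{BG}). We recall the argument, which works over any
field.

\begin{Prop}\label{basics}
\begin{enumerate}
\item Each $S_{\vg}$ is a divisorial $R$-module, and
$\vg\mapsto[S_{\vg}]$ is an isomorphism $G\cong\Cl(R)$.
\item Multiplication identifies $S_{\vg-\vh}$ with
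$\Hom_R(S_{\vh},S_{\vg})$.
\item If $R$ is Gorenstein, then $\sum_i\vz_i=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
The complement of the torus $\Spec k[L]$ in $\Spec R$ is a union of
prime divisors $D_1,\ldots,D_n$, and the monomial $\chi^u$ has order
$\langle u,v_i\rangle$ along $D_i$. The ring $k[L]$ is factorial and its
units are scalar multiples of monomials, so $\Cl(R)=\ZZ^n/L=G$. If
$D=\sum_ic_iD_i$ has class $\vg$, then the divisorial ideal $R(D)$ is
spanned by the $\chi^u$ with $\langle u,v_i\rangle+c_i\geq0$ for all
$i$. Thus $R(D)=z^{-c}S_{\vg}$, which proves (1). Now (2) is the
identity $R(D):R(E)=R(D-E)$, valid in any noetherian normal domain.
Finally, the canonical module is $R(-\sum_iD_i)$, and this graded module
is free if $R$ is Gorenstein.
\end{proof}

\begin{Lem}\label{summand}
Let $T\subseteq G$. If $(S_{\va})_\fm$ is a direct summand of a finite
direct sum of modules $(S_{\vg})_\fm$ with $\vg\in T$, then $\va\in T$.
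\end{Lem}
\begin{proof}
By Proposition~\ref{basics}(2), we have
$1\in\sum_{\vg\in T}S_{\va-\vg}S_{\vg-\va}R_\fm$. The terms with
$\vg\neq\va$ lie in $\fm R_\fm$.
\end{proof}

\subsection{The weights in rank one}\label{rankone}

From now on, $R$ is Gorenstein and $\rk G=1$, so that $n=d+2$. Choose a
surjection $\pi\colon G\to\ZZ$. The integers $\pi(\vz_i)$ generate $\ZZ$
and add up to zero, so both signs occur. For each $i$, an element of
$L$ that vanishes on $v_i$ and is positive on the other ray generators
gives a relation $\sum_{j\neq i}c_j\vz_j=0$ with all $c_j>0$. Hence each
sign occurs at least twice. We rename the variables
$x_0,\ldots,x_l$, $x'_0,\ldots,x'_{l'}$ and $y_r$ as in the
introduction, so that $l,l'\geq1$ and the $\vy_r$ are torsion. Put
\begin{align*}
G_{\geq0}&:=\sum_i\ZZ_{\geq0}\vx_i+\sum_j\ZZ_{\geq0}(-\vx'_j)+\sum_r\ZZ\vy_r,\\
\vs&:=\sum_i\vx_i=-\sum_j\vx'_j-\sum_r\vy_r.
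\end{align*}
For all sets of indices $E$ and $E'$, we then have
\begin{equation}\label{subsums}
0\leq\sum_{i\in E}\vx_i\leq\vs,\qquad
0\leq-\sum_{j\in E'}\vx'_j\leq\vs.
\end{equation}
Every weight lies between $-\vs$ and $\vs$, and the weights generate
$G$, so (A) holds. Since $\pi(\vs)>0$, the group $G/\ZZ\vs$ is finite.
By Lemma~\ref{window}(1), windows are therefore finite and nonempty.

The monoid $G_{\geq0}$ is the inverse image of the positive cone of
$H$, and $q(\vs)=s$. Hence $I\mapsto q^{-1}(I)$ is a bijection from the
non-trivial upper sets of $H$ to those of $G$, and
$J(q^{-1}(I))=q^{-1}(J(I))$. This allows us to work in $G$ throughout.

\section{Preliminaries on endomorphism algebras}

\begin{Def}
A nonzero reflexive $R$-module $M$ \emph{gives an NCCR} if
$\Gamma=\End_R(M)$ is a maximal Cohen--Macaulay $R$-module and
$\gl\Gamma_\fp<\infty$ for every $\fp\in\Spec R$. It \emph{gives a toric
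NCCR} if it is moreover a direct sum of divisorial modules.
\end{Def}

For the NCCRs constructed below we prove the stronger condition
$\gl\Gamma<\infty$, so the theorem holds with either form of the
definition.

Let $T\subseteq G$ be finite and nonempty, and put
$\Gamma=\End_R(M_T)$. By Proposition~\ref{basics}(2), this is the
matrix algebra $(S_{\vg-\vh})_{\vg,\vh\in T}$. Write $e_{\vg}$ for its
diagonal idempotents. For a $G$-graded $S$-module $N$, the algebra
$\Gamma$ acts on the space of column vectors
\[
N_T:=\bigoplus_{\vg\in T}N_{\vg}.
\]
The functor $N\mapsto N_T$ is exact, and for $\vg\in T$ it sends
$S(-\vg)$ to the projective module $\Gamma e_{\vg}$.

\begin{Lem}\label{reduction}
If $\pd_\Gamma S(-\va)_T\leq c$ for all $\va\in G$, then
$\gl\Gamma\leq n+c$.
\end{Lem}
\begin{proof}
For $\vg,\vh\in T$, every map $\Gamma e_{\vg}\to\Gamma e_{\vh}$ is
multiplication by an element of $S_{\vg-\vh}$, so it comes from a
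graded map $S(-\vg)\to S(-\vh)$. Lifting a presentation, we can write
any finitely generated $\Gamma$-module as $N_T$ for a finitely
generated graded $S$-module $N$. Resolve $N$ by finitely generated
graded free modules. By Hilbert's syzygy theorem the $n$-th syzygy is
projective, hence a graded summand of such a free module. Applying
$(-)_T$ gives a resolution of $N_T$ of length at most $n$ by modules of
projective dimension at most $c$.
\end{proof}

\begin{Lem}\label{maximal}
Suppose that $M_T$ gives an NCCR. If $\va\in G$ and $S_{\vg-\va}$ is
maximal Cohen--Macaulay for all $\vg\in T$, then $\va\in T$.
\end{Lem}
\begin{proof}
Localize everything at $\fm$ and write $(-)^*=\Hom_R(-,R)$. By
Proposition~\ref{basics}(2), multiplying rows by columns gives an
isomorphism $e_{\vg}\Gamma\cong(\Gamma e_{\vg})^*$ of right
$\Gamma$-modules. So $(-)^*$ takes finitely generated projective left
$\Gamma$-modules to projective right $\Gamma$-modules.

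Take a finite resolution $P_\bullet$ of $X=S(-\va)_T$ by finitely
generated projective $\Gamma$-modules. As $R$ is Gorenstein,
$\Ext_R^{>0}(-,R)$ vanishes on the maximal Cohen--Macaulay modules $X$
and $P_i$ \cite[3.3.10]{BH}. Thus
\[
0\to X^*\to P_0^*\to\cdots\to P_m^*\to0
\]
is exact. It splits, starting from the right, so $X^*$ is projective.
For any $\vg\in T$, the $R$-module $X^*e_{\vg}\cong S_{\va-\vg}$ is then
a summand of a finite sum of copies of
$\Gamma e_{\vg}=\bigoplus_{\vh\in T}S_{\vh-\vg}$. Lemma~\ref{summand}
gives $\va-\vg\in T-\vg$.
\end{proof}

\section{The classification in rank one}

\subsection{Which divisor classes are Cohen--Macaulay?}

We use the following consequence of the \v{C}ech complex. If an ideal of
$S$ is generated by $c$ of the variables, then the local cohomology of
$S$ with respect to it is concentrated in cohomological degree $c$. A
basis is given by the Laurent monomials whose exponents are negative
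at exactly those variables.

\begin{Thm}[{cf.\ \cite[Theorem 4.1]{Tom}}]\label{CM}
The $R$-module $S_{\vg}$ fails to be maximal Cohen--Macaulay exactly
when $\vg\geq\vs$ or $\vg\leq-\vs$.
\end{Thm}
\begin{proof}
Let $\fa\subseteq S$ be generated by the $x_i$ and the $y_r$, and let
$\fa'$ be generated by the $x'_j$ and the $y_r$. Then $\fa+\fa'=\fn$,
and $\fa\cap\fa'$ is generated by the $y_r$ and the products $x_ix'_j$.
Each nonconstant monomial of $G$-degree zero is divisible by one of
these generators. Conversely, a power of $y_r$ has degree zero, and so
does $x_i^b(x'_j)^c$ for suitable $b,c>0$. Therefore
$\sqrt{\fm S}=\fa\cap\fa'$, and the \v{C}ech complex on monomial
generators of $\fm$ gives
$H^p_\fm(S_{\vg})=H^p_{\fa\cap\fa'}(S)_{\vg}$.

The Mayer--Vietoris sequence \cite[3.2.3]{BS}
\[
H^p_\fn(S)\to H^p_\fa(S)\oplus H^p_{\fa'}(S)\to
H^p_{\fa\cap\fa'}(S)\to H^{p+1}_\fn(S)
\]
respects the grading, since all the ideals are monomial. Its outer
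terms vanish for $p\leq d$, because $n=d+2$. Hence
\[
H^p_\fm(S_{\vg})\cong H^p_\fa(S)_{\vg}\oplus H^p_{\fa'}(S)_{\vg}
\qquad(p\leq d).
\]
The module $S_{\vg}$ is graded by total degree, so it is maximal
Cohen--Macaulay if and only if these groups vanish
\cite[2.1.27, 3.5.7]{BH}.

The ideals $\fa$ and $\fa'$ are generated by $d+1-l'\leq d$ and
$d+1-l\leq d$ variables, so all of their local cohomology occurs in
this range. The basis monomials for $\fa'$ have degrees
\[
\sum_ia_i\vx_i-\sum_j(1+b_j)\vx'_j-\sum_r(1+c_r)\vy_r
\qquad(a_i,b_j,c_r\in\ZZ_{\geq0}).
\]
As the $\vy_r$ are torsion, these degrees form the set $\vs+G_{\geq0}$.
In the same way, the degrees for $\fa$ form the set $-\vs-G_{\geq0}$.
\end{proof}

\subsection{Truncations and NCCRs}

\begin{Thm}\label{main}
Let $R$ be a Gorenstein toric singularity over $k$ whose class group
has rank one. Sending $I$ to $M_{q^{-1}(J(I))}$ puts the non-trivial
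upper sets of $H$ in one-to-one correspondence with the basic reflexive
$R$-modules that give toric NCCRs, taken up to isomorphism.
\end{Thm}

The main step is the following construction. Since $I+\vs\subseteq I$,
every $\va\in G$ falls under at least one of its two cases.

\begin{Prop}\label{trunc}
Let $I\subseteq G$ be a non-trivial upper set, and put $T=J(I)$ and
$\Gamma=\End_R(M_T)$.
\begin{enumerate}
\item If $\va\notin I+\vs$, then $\pd_\Gamma S(-\va)_T\leq l$.
\item If $\va\in I$, then $\pd_\Gamma S(-\va)_T\leq l'$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) Write $S=A\otimes_kB$, where $A=k[x_0,\ldots,x_l]$ and $B$ is the
polynomial ring on the other variables. Consider the truncation
\[
U:=\bigoplus_{\vg\in I}A(-\va)_{\vg}\subseteq A(-\va).
\]
Since $I$ is an upper set and $\vx_i\geq0$, this is a shift of a
monomial ideal of $A$. Its minimal graded free resolution $F_\bullet$
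therefore has length at most $l$, and $A(-\vg)$ occurs in $F_p$ with
multiplicity $\dim_k\Tor_p^A(U,k)_{\vg}$.

Compute these Tor groups by the Koszul complex of $U$ on
$x_0,\ldots,x_l$. By \eqref{subsums}, its part of degree $\vg$ involves
only the spaces $U_{\vh}$ with $\vg-\vs\leq\vh\leq\vg$.
\begin{itemize}
\item If $\vg\notin I$, then no such $\vh$ lies in $I$, and this part is
zero.
\item If $\vg\in I+\vs$, then every such $\vh$ lies in $I$. This part
is then the same for $U$ as for $A(-\va)$, so it is exact because
$\vg\neq\va$.
\end{itemize}
Hence $F_\bullet$ is generated in degrees belonging to $T$. It follows
that $F_\bullet\otimes_kB$ resolves $U\otimes_kB$ by finite sums of
modules $S(-\vg)$ with $\vg\in T$, and so $(F_\bullet\otimes_kB)_T$ is a
projective resolution of the $\Gamma$-module $(U\otimes_kB)_T$.

The quotient of $S(-\va)$ by $U\otimes_kB$ is $(A(-\va)/U)\otimes_kB$.
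The first factor has no degrees in $I$, and all degrees of $B$ are
$\leq0$. So the quotient has no degrees in $I$, and
$(U\otimes_kB)_T=S(-\va)_T$.

(2) Repeat the argument with $A=k[x'_0,\ldots,x'_{l'}]$ and
$U=\bigoplus_{\vg\notin I+\vs}A(-\va)_{\vg}$, which is a submodule
because $\vx'_j\leq0$. In degree $\vg$, the Koszul complex now involves
only the $U_{\vh}$ with $\vg\leq\vh\leq\vg+\vs$. It is zero for
$\vg\in I+\vs$. For $\vg\notin I$ it agrees with that of $A(-\va)$, and
it is exact since $\vg\neq\va$. The remaining variables have degrees
$\geq0$, so $(A(-\va)/U)\otimes_kB$ has all its degrees in $I+\vs$,
which is disjoint from $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section~\ref{rankone}, we may consider instead the map
$I\mapsto M_{J(I)}$ on the non-trivial upper sets of $G$. For a finite
nonempty set $T\subseteq G$, Proposition~\ref{basics}(2),
Theorem~\ref{CM} and Lemma~\ref{window}(2) show that
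\begin{equation}\label{modifying}
\End_R(M_T)\text{ is maximal Cohen--Macaulay}
\iff T\text{ lies in a window}.
\end{equation}

If $T$ is a window, then Proposition~\ref{trunc} and
Lemma~\ref{reduction} give
\[
\gl\End_R(M_T)\leq d+2+\max\{l,l'\}.
\]
Thus $M_T$ gives a toric NCCR, and it is basic by
Proposition~\ref{basics}(1).

Conversely, by Proposition~\ref{basics}(1), a basic module giving a
toric NCCR is isomorphic to some $M_T$. By \eqref{modifying}, the set
$T$ lies in a window $J(I)$, and $S_{\vg-\va}$ is maximal
Cohen--Macaulay for all $\vg,\va\in J(I)$. Lemma~\ref{maximal} gives
$T=J(I)$.

Finally, the isomorphism class of $M_{J(I)}$ determines $J(I)$ by
Lemma~\ref{summand}, and $J(I)$ determines $I$ by
Lemma~\ref{window}(1).
\end{proof}

\section{An example}

We illustrate Proposition~\ref{trunc} on a window from \cite{Tom} that
is not an interval.

\begin{Ex}
Let $G=\ZZ$, and give $x_0,x_1,x'_0,x'_1$ the weights $2,3,-2,-3$. Then
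$\vs=5$, and the upper set $I=\{0,2,3,4,\ldots\}$ has the window
$T=\{0,2,3,4,6\}$.

For $\va=-5$, the truncation is spanned by the monomials in $x_0,x_1$
of weight $5$ or at least $7$. They form the ideal
$(x_0x_1,x_0^4,x_1^3)$, whose two syzygies occur at $x_0^4x_1$ and
$x_0x_1^3$. We obtain the projective resolution
\[
0\to(\Gamma e_6)^{\oplus2}\to\Gamma e_0\oplus\Gamma e_3\oplus\Gamma e_4
\to S(5)_T\to0.
\]
The two gaps of $T$ use different families of variables. For
$\va=1\notin I$ the ideal is $(x_0,x_1)$, and for $\va=5\in I+\vs$ it is
$(x'_0,x'_1)$. The resolutions are
\begin{gather*}
0\to\Gamma e_6\to\Gamma e_3\oplus\Gamma e_4\to S(-1)_T\to0,\\
0\to\Gamma e_0\to\Gamma e_3\oplus\Gamma e_2\to S(-5)_T\to0.
\end{gather*}
\end{Ex}

\appendix

\section{The number of summands}

Working in $G$ also shortens the count of summands in
\cite[Theorem~4.6 and Appendix~B]{Tom}. We use the same triangulation,
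but pyramids need no separate treatment. Since $\sum_j\vz_j=0$, the
vectors $v_j$ lie in a lattice hyperplane of height one. Let $P$ be
their convex hull.

\begin{Cor}
A basic module giving a toric NCCR of $R$ has $d!\vol(P)$ divisorial
summands.
\end{Cor}
\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{window}(1), the number of summands
is $|G/\ZZ\vs|=|G_{\rm tors}|\,\pi(\vs)$. Up to a scalar, the only linear
relation among the $v_j$ is $\sum_j\pi(\vz_j)v_j=0$. Hence each point of
$P$ has exactly one expression as a convex combination of the $v_j$ in
which some vertex of positive weight has coefficient zero. So $P$ is
triangulated by the simplices $P_0,\ldots,P_l$, where $P_i$ omits the
vertex corresponding to $x_i$. The number $d!\vol(P_i)$ is the absolute
value of the determinant of the other $d+1$ vertices. By the definition
of $G$, it equals $|G/\ZZ\vx_i|=|G_{\rm tors}|\,\pi(\vx_i)$. Summing over
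$i$ gives the claim.
\end{proof}

\end{document}
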